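\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\nuc}{\mathrm{nuc}}
\newcommand{\asdim}{\mathrm{asdim}}
\newcommand{\dad}{\mathrm{dad}}
\DeclareMathOperator{\supp}{supp}

\title[Nuclear dimension via Hausdorff quotients]{Nuclear dimension of subhomogeneous twisted groupoid C*-algebras via Hausdorff quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
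We give a short proof of the theorem of B\"onicke and Li that decides when a twisted \'etale groupoid $\mathrm C^*$-algebra is subhomogeneous and bounds its nuclear dimension. The criterion comes from restricting a polynomial identity to orbits. The bound comes from a partition of unity on the Hausdorff quotient defined by a compact set of arrows. Neither induced representations nor Winter's theorem on subhomogeneous $\mathrm C^*$-algebras are needed. As an application, we recover the bound in terms of dynamic asymptotic dimension.
\end{abstract}

\maketitle

\section{Introduction}

Nuclear dimension, due to Winter and Zacharias \cite{WZ}, extends covering dimension to $\mathrm C^*$-algebras, and its finiteness is the regularity hypothesis in the classification of simple nuclear $\mathrm C^*$-algebras. For a principal \'etale groupoid, Guentner, Willett and Yu \cite{GWY} bounded it in terms of the dynamic asymptotic dimension and the dimension of the unit space. Twists were added in \cite{CDGHV}. Both arguments reduce the problem to subalgebras that are \emph{subhomogeneous}, meaning that their irreducible representations have uniformly bounded dimension.

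B\"onicke and Li \cite{BL} treated such algebras for groupoids with arbitrary isotropy. The purpose of this article is to give a simpler proof of their main result, which reads as follows. A superscript $+1$ means that one is added to the quantity.

\begin{thmx}[\cite{BL}]\label{Thm:A}
Let $\Sigma$ be a twist over a second-countable, locally compact, Hausdorff \'etale groupoid $G$, and let $\sigma_x$ be a $2$-cocycle describing $\Sigma$ over the isotropy group $G_x^x$. The algebra $C^*(G;\Sigma)$ is subhomogeneous exactly when
\begin{equation}\label{eq:sh}
\sup_{x\in G^0}\ \sup_{\pi}\ \abs{G_x/G_x^x}\cdot\dim\pi<\infty ,
\end{equation}
where $\pi$ runs through the irreducible $\sigma_x$-representations of $G_x^x$. When this holds,
\[
\dim_\nuc^{+1}(C^*(G;\Sigma))\le \dim^{+1}(G^0)\cdot\sup_{x\in G^0}\asdim^{+1}(G_x^x).
\]
\end{thmx}

The proof in \cite{BL} describes the irreducible representations by induction from isotropy groups, using \cite{IW}, and stratifies the primitive ideal space. It then applies Winter's theorem \cite{Win}, which computes the nuclear dimension of a separable subhomogeneous algebra from that space. The isotropy groups are handled with the classification of type I cocycles \cite{Hol,Kle}. Later work also goes through primitive ideal spaces: an Huef and Williams \cite{aHW} treat non-\'etale groupoids, and Glebe, Karmakar and Moutzouris \cite{GKM} obtain the exact value for finitely generated groups.

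Our proof uses none of these results. It rests on two observations.

First, subhomogeneity can be tested by a polynomial identity, an idea that goes back to Kaplansky \cite{Kap}. Such an identity can be checked on compactly supported sections, and hence one orbit at a time. This gives \eqref{eq:sh}.

The second observation concerns the orbit space. When it is Hausdorff, one can patch approximations on the orbits with a partition of unity. Hirshberg and Wu \cite[Theorem~3.4]{HW} did this for group actions with uniformly compact orbits, using a lemma of Carri\'on \cite{Car}, and theirs is the earlier argument closest to ours. For groupoids, bounded orbits do not make the orbit space Hausdorff. But an approximation involves only a compact set of arrows, and \emph{if the orbits are bounded, a compact set of arrows generates a closed equivalence relation}. We show that its quotient has dimension at most $\dim(G^0)$, and patch over that quotient. For example, identifying two copies of $[0,1]$ along $(0,1]$ gives an interval with a doubled endpoint, whereas identifying them along $[\delta,1]$ gives a tripod.

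The same estimate yields the principal application in \cite{BL}, which is thus also independent of Winter's theorem.

\begin{thmx}[\cite{BL}]\label{Thm:B}
For every twist $\Sigma$ over a second-countable, locally compact, Hausdorff \'etale groupoid $G$,
\[
\dim_\nuc^{+1}(C_r^*(G;\Sigma))\le\dad^{+1}(G)\cdot\dim^{+1}(G^0).
\]
\end{thmx}

Section~\ref{Sec:sh} contains the proof of Theorem~\ref{Thm:A}, and Section~\ref{Sec:dad} that of Theorem~\ref{Thm:B}.

\section{Twisted groupoid C*-algebras with finite orbits}\label{Sec:sh}

\textbf{From now on, $G$ is a second-countable, locally compact, Hausdorff \'etale groupoid and $\Sigma$ is a twist over $G$.} We write $G_x=s^{-1}(x)$ and $Gx=r(G_x)$, so that $\abs{Gx}=\abs{G_x/G_x^x}$. For $F\subseteq G^0$ put $G|_F=r^{-1}(F)\cap s^{-1}(F)$.

Let $C_c(G;\Sigma)$ be the convolution $*$-algebra of compactly supported continuous sections of the line bundle associated with $\Sigma$ (see \cite{Ren,Sims}). It contains $C_c(G^0)$. Multiplying by a partition of unity writes any section as a finite sum of sections supported in open bisections. If $f$ is supported in a bisection $U$, then $f^*f\in C_c(s(U))$ and $f^*f(s(g))=\abs{f(g)}^2$ for $g\in U$. Hence $\norm f=\norm f_\infty$ in every $\mathrm C^*$-norm. The enveloping $\mathrm C^*$-algebra of $C_c(G;\Sigma)$ is $C^*(G;\Sigma)$, and it contains $C_0(G^0)$ non-degenerately.

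\textbf{We let $A$ be any $\mathrm C^*$-completion of $C_c(G;\Sigma)$}, for instance the full or the reduced one. If $H\subseteq G$ is an open subgroupoid, the closure of $C_c(H;\Sigma)$ in $A$ is a quotient of $C^*(H;\Sigma)$.

For a group $\Gamma$ with a $2$-cocycle $\sigma$, the twisted group algebra $\CC[\Gamma;\sigma]$ is spanned by unitaries with $u_gu_h=\sigma(g,h)u_{gh}$. Its enveloping $\mathrm C^*$-algebra is $C^*(\Gamma;\sigma)$. Restrictions of twists and cocycles keep their names.

\subsection{Subhomogeneity via polynomial identities}
An algebra \emph{satisfies $P_n$} if the standard polynomial
\[
P_n(a_1,\dots,a_n)=\sum_{\tau\in S_n}\mathrm{sgn}(\tau)\,a_{\tau(1)}\cdots a_{\tau(n)}
\]
vanishes on it identically. The first lemma is classical (compare \cite{Kap} and \cite[\S3.6]{Dix}).

\begin{lemma}\label{lem:PI}
If all irreducible representations of a $\mathrm C^*$-algebra $B$ have dimension at most $N$, then $B$ satisfies $P_{N^2+1}$. If a dense subalgebra of $B$ satisfies $P_n$, then all irreducible representations of $B$ have dimension at most $n$.
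\end{lemma}
\begin{proof}
An alternating multilinear map in $N^2+1$ variables vanishes on a space of dimension at most $N^2$, and irreducible representations separate points. This proves the first claim. For the second, let $\pi$ be irreducible on $\mathcal H$. As $P_n$ is separately weakly continuous, it vanishes on $\pi(B)''=B(\mathcal H)$. For matrix units we have $P_n(e_{12},e_{23},\dots,e_{n,n+1})=e_{1,n+1}\neq0$, so $\dim\mathcal H\le n$.
\end{proof}

\begin{lemma}\label{lem:res}
Let $F\subseteq G^0$ be a finite invariant set, and let $x_1,\dots,x_l$ represent the orbits in $F$. There is a surjective $*$-homomorphism
\[
\rho_F\colon C_c(G;\Sigma)\to\bigoplus_{i=1}^l M_{\abs{Gx_i}}\bigl(\CC[G_{x_i}^{x_i};\sigma_{x_i}]\bigr)
\]
whose kernel consists of the sections vanishing on $G|_F$.
\end{lemma}
\begin{proof}
Since $F$ is invariant and $G|_F$ is closed and discrete, restriction is a $*$-homomorphism onto the algebra of finitely supported sections over $G|_F$. This algebra is a direct sum over the orbits, so assume $F=Gx$. For $y\in F$, let $v_y$ be a section of modulus one supported at a single arrow from $x$ to $y$. Then $v_y^*v_z=\delta_{y,z}1_x$ and $\sum_yv_yv_y^*=1$. Thus $f\mapsto(v_y^*fv_z)_{y,z}$ is an isomorphism onto the matrices over the algebra of sections supported in $G_x^x$, which is $\CC[G_x^x;\sigma_x]$.
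\end{proof}

\begin{prop}\label{prop:sh}
The algebra $A$ is subhomogeneous if and only if \eqref{eq:sh} holds.
\end{prop}
\begin{proof}
We first check that either condition makes all orbits finite. For \eqref{eq:sh} this is clear. Suppose that $g_1,\dots,g_k\in G_x$ have distinct ranges. Choose sections $f_i$ with $f_i(g_i)\ne0$, supported in bisections with pairwise disjoint ranges. Then $f_i^*f_j=0$ for $i\ne j$, and the product of the functions $f_i^*f_i$ is non-zero at $x$. Some irreducible representation of $A$ does not kill this product. It sends the $f_i$ to non-zero operators with orthogonal ranges, so its dimension is at least $k$. Hence subhomogeneity bounds the orbits as well.

Now assume that all orbits are finite. The maps $\rho_{Gx}$ are surjective and jointly injective. Therefore, for each $n$,
\[
C_c(G;\Sigma)\text{ satisfies }P_n\iff M_{\abs{Gx}}\bigl(\CC[G_x^x;\sigma_x]\bigr)\text{ satisfies }P_n\text{ for all }x\in G^0.
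\]
By Lemma~\ref{lem:PI}, the left side holds for some $n$ exactly when $A$ is subhomogeneous. The right side holds for some $n$ exactly when the irreducible representations of the algebras $M_{\abs{Gx}}(C^*(G_x^x;\sigma_x))$ have dimensions bounded independently of $x$. These dimensions are the numbers $\abs{Gx}\cdot\dim\pi$ in \eqref{eq:sh}.
\end{proof}

\subsection{Nuclear dimension via Hausdorff quotients}
An \emph{$(m+1)$-coloured approximation} of a $\mathrm C^*$-algebra $B$ consists of a finite-dimensional algebra $E=E^{(0)}\oplus\dots\oplus E^{(m)}$, a completely positive contractive (c.p.c.) map $\psi\colon B\to E$, and a map $\varphi\colon E\to B$ that is c.p.c.\ of order zero on each $E^{(k)}$. By definition, $\dim_\nuc(B)\le m$ if such compositions $\varphi\psi$ approximate the identity in norm on every finite set. An upper bound on nuclear dimension passes to quotients, finite direct sums, matrix algebras and closures of increasing unions \cite[\S2]{WZ}.

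Let $Y$ be compact and metrisable. A \emph{$C(Y)$-algebra} is a $\mathrm C^*$-algebra $B$ with a unital $*$-homomorphism from $C(Y)$ to the centre of its multiplier algebra. Its fibres are $B_y=B/\overline{C_0(Y\setminus\{y\})B}$. For $b\in B$, the function $y\mapsto\norm{b_y}$ is upper semicontinuous and has supremum $\norm b$. The next lemma is \cite[Lemma~3.1]{Car} in the form of \cite[Lemma~3.3]{HW}. We recall its proof.

\begin{lemma}\label{lem:patch}
Every $C(Y)$-algebra $B$ satisfies
\[
\dim_\nuc^{+1}(B)\le\dim^{+1}(Y)\cdot\sup_{y\in Y}\dim_\nuc^{+1}(B_y).
\]
\end{lemma}
\begin{proof}
Suppose $\dim(Y)\le d$ and $\dim_\nuc(B_y)\le m$ for all $y$. Fix a finite set $\mathcal F\subseteq B$ and $\varepsilon>0$. For each $y$, take an $(m+1)$-coloured approximation of $B_y$ with error less than $\varepsilon$ on the image of $\mathcal F$. C.p.c.\ order zero maps on finite-dimensional algebras lift along quotient maps (see \cite[Lemma~1.1]{HW}). We thus obtain an $(m+1)$-coloured approximation $(E_y,\psi_y,\varphi_y)$ of $B$ with $\norm{(\varphi_y\psi_y(b)-b)_z}<\varepsilon$ for $b\in\mathcal F$ and $z=y$. By semicontinuity this holds for all $z$ in a neighbourhood $U_y$ of $y$.

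Since $\dim(Y)\le d$, there is a finite partition of unity $(h_j)$, with $\supp h_j\subseteq U_{y_j}$, that splits into $d+1$ families of pairwise orthogonal functions \cite[Proposition~1.5]{KW}. Then $\psi=\bigoplus_j\psi_{y_j}$ and $\varphi=\sum_jh_j\varphi_{y_j}$ form a $(d+1)(m+1)$-coloured approximation. In each fibre, its error on $\mathcal F$ is a convex combination of errors of norm less than $\varepsilon$.
\end{proof}

Open finite-to-one maps between compact metrisable spaces do not raise dimension, but our quotient maps need not be open. We use the following variant instead. Its proof relies on the countable sum theorem \cite[Chapter~3]{Pears}: a normal space covered by countably many closed sets of dimension at most $d$ has dimension at most $d$.

\begin{lemma}\label{lem:quot}
Let $R$ be an equivalence relation on a compact metrisable space $X$. Suppose that $R=R_1\cup\dots\cup R_l$, where each $R_i$ is closed in $X\times X$ and is the graph of a partially defined map. Then $Y=X/R$ is compact and metrisable, and $\dim(Y)\le\dim(X)$.
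\end{lemma}
\begin{proof}
As $R$ is closed, $Y$ is compact Hausdorff, and it is metrisable as a continuous image of $X$. Fix a countable base of $X$, and consider the closed sets $D_i=\{x:(x,x)\in R_i\}$. Given $x\in X$, let $I=\{i:x\in D_i\}$. Choose a basic neighbourhood $U$ of $x$ such that $\overline U\times\overline U$ misses $R_i$ for all $i\notin I$, and put
\[
X_{U,I}=\overline U\cap\bigcap_{i\in I}D_i .
\]
This compact set contains $x$, and the quotient map is injective on it. Indeed, if $y,z\in X_{U,I}$ and $(y,z)\in R_i$, then $i\in I$. So $(y,y)\in R_i$ too, and $z=y$ because $R_i$ is a graph.

There are only countably many pairs $(U,I)$. Hence $Y$ is covered by countably many compact sets, each homeomorphic to a closed subset of $X$, and the sum theorem applies.
\end{proof}

We come to the main step, which does not assume subhomogeneity.

\begin{thm}\label{thm:orbits}
Suppose that $N:=\sup_x\abs{Gx}$ is finite. Then
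\[
\dim_\nuc^{+1}(A)\le\dim^{+1}(G^0)\cdot\sup_{x\in G^0}\ \sup_{\Gamma\leqslant G_x^x}\dim_\nuc^{+1}(C^*(\Gamma;\sigma_x)).
\]
\end{thm}
\begin{proof}
The groupoid $G$ is the union of an increasing sequence of open precompact sets $V$ with $s(V)\subseteq V=V^{-1}$. Each such set generates an open subgroupoid $H=\bigcup_kV^k$, and $A$ is the closure of an increasing union of quotients of the algebras $B=C^*(H;\Sigma)$. It therefore suffices to prove the bound for one such $B$.

Put $K=\overline V$ and $X=s(K)$, so that $X\subseteq K=K^{-1}$. Let $R$ be the equivalence relation on $X$ generated by the pairs $(r(g),s(g))$ with $g\in K$. A shortest chain of arrows in $K$ joining two distinct points visits no unit twice, so it has fewer than $N$ arrows. Hence
\[
R=\{(r(g),s(g)):g\in K^N\}.
\]
The compact set $K^N$ is a finite union of compact sets, each contained in a bisection. So Lemma~\ref{lem:quot} applies, and we obtain a quotient map $q\colon X\to Y$ with finite fibres, where $Y$ is compact and metrisable with $\dim(Y)\le\dim(G^0)$.

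We have $H^0\subseteq X$, and $q\circ r=q\circ s$ on $H$. For $h\in C(Y)$, the function $h\circ q\in C_b(H^0)$ is therefore a central multiplier of $B$. This makes $B$ a $C(Y)$-algebra.

Fix $y\in Y$. The set $F=H^0\cap q^{-1}(y)$ is finite and $H$-invariant, so Lemma~\ref{lem:res}, applied to $H$, provides a map $\rho_F$. Its kernel is spanned by sections $f$ that are supported in bisections and vanish on $H|_F$. For such $f$,
\[
f^*f\in C_0(H^0\setminus F)=\overline{C_0(Y\setminus\{y\})\,C_0(H^0)},
\]
and so $f$ is zero in $B_y$. Thus the map $C_c(H;\Sigma)\to B_y$, which has dense range, factors through $\rho_F$. It follows that $B_y$ is a quotient of a finite direct sum of matrix algebras over the algebras $C^*(H_x^x;\sigma_x)$ with $x\in F$. Since $H_x^x\leqslant G_x^x$, Lemma~\ref{lem:patch} gives the bound.
\end{proof}

The same two lemmas handle the isotropy groups. The first part of the next proof is the finitely generated case of results of Holzherr \cite{Hol} and Kleppner \cite{Kle}. We argue directly with finite conjugacy classes, in the manner of Kaniuth \cite{Kan} and Smith \cite{Smi}. All we need about the asymptotic dimension of countable groups is that it is monotone under passing to subgroups and that $\asdim(\ZZ^m)=m$ (see \cite{BD}).

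\begin{prop}\label{prop:group}
Let $\sigma$ be a $2$-cocycle on a countable group $\Gamma$. If $\CC[\Gamma;\sigma]$ satisfies $P_n$ for some $n$, then $\dim_\nuc(C^*(\Gamma;\sigma))\le\asdim(\Gamma)$.
\end{prop}
\begin{proof}
Passing to an increasing union, we may assume that $\Gamma$ is finitely generated. We first find a normal subgroup $\Lambda\cong\ZZ^m$ of finite index whose unitaries commute.

Let $M$ be the von Neumann algebra generated by $\CC[\Gamma;\sigma]$ on $\ell^2(\Gamma)$. It satisfies $P_n$, so it contains no copy of $M_{n+1}(\CC)$. By the type decomposition, it has a non-zero direct summand $M_k(Z)$ with $Z$ central in $M$. Let $\Delta$ be the normal subgroup of elements of $\Gamma$ with finite conjugacy class. The Fourier coefficients of a central element of $M$ are square-summable and have constant modulus on conjugacy classes, so they are supported in $\Delta$.

Take any $g_0,\dots,g_{k^2}\in\Gamma$. As $M_k(Z)$ is free of rank $k^2$ over the commutative ring $Z$, any $k^2+1$ of its elements are linearly dependent over $Z$ (apply Cramer's rule to a largest non-zero minor). So $\sum_iz_iu_{g_i}=0$ for some $z_i\in Z$, not all zero. The Fourier coefficients of $z_iu_{g_i}$ are supported in $\Delta g_i$, so two of these cosets must coincide. Thus $[\Gamma:\Delta]\le k^2$.

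In particular $\Delta$ is finitely generated. Its centre $\Lambda_0$ is the intersection of the centralisers of finitely many generators, so it has finite index. Hence $\Lambda_0$ is a finitely generated abelian normal subgroup of finite index in $\Gamma$. For $g,h\in\Lambda_0$ we have $u_gu_h=\omega u_hu_g$ with $\omega\in\TT$. Taking determinants in $M_k(Z)$ gives $\omega^k=1$, so $u_{g^k}$ commutes with $u_h$. If $t$ is the order of the torsion subgroup of $\Lambda_0$, then $\Lambda=\{g^{kt}:g\in\Lambda_0\}$ is as required.

Now let $B=C^*(\Gamma;\sigma)$. The $u_g$ with $g\in\Lambda$ generate a subalgebra $C(X)$, where $X$ is a closed subset of $\TT^m$. Conjugation defines an action of the finite group $\Gamma/\Lambda$ on $X$. By Lemma~\ref{lem:quot}, its orbit space $Y$ has dimension at most $m$. The invariant functions $C(Y)$ are central in $B$, so $B$ is a $C(Y)$-algebra.

The image of $C(X)$ in a fibre $B_y$ is finite-dimensional, because the orbit $y$ is finite. Since finitely many of the spaces $u_gC(X)$ span a dense subspace of $B$, the fibre $B_y$ is finite-dimensional too. Lemma~\ref{lem:patch} now gives $\dim_\nuc(B)\le m=\asdim(\Lambda)\le\asdim(\Gamma)$.
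\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
The equivalence is Proposition~\ref{prop:sh}. If \eqref{eq:sh} holds, the orbits are uniformly bounded, and each $\CC[G_x^x;\sigma_x]$ satisfies some $P_n$ by Lemma~\ref{lem:PI}. For every subgroup $\Gamma\leqslant G_x^x$, Proposition~\ref{prop:group} then gives
\[
\dim_\nuc(C^*(\Gamma;\sigma_x))\le\asdim(\Gamma)\le\asdim(G_x^x).
\]
Insert this into Theorem~\ref{thm:orbits}.
\end{proof}

\begin{rem}
Theorem~\ref{thm:orbits} takes the place of the intermediate estimate \cite[Theorem~2.12]{BL}. That estimate assumes subhomogeneity and involves only the groups $G_x^x$ themselves. Ours assumes only bounded orbits and involves their subgroups. The difference disappears in Theorem~\ref{Thm:A}, since asymptotic dimension is monotone.
\end{rem}

\section{Application to dynamic asymptotic dimension}\label{Sec:dad}

We deduce Theorem~\ref{Thm:B} from Theorem~\ref{thm:orbits} by the cutting argument of \cite[\S\S7--8]{GWY}, which was extended to twists in \cite{CDGHV}. We include the details, and do not assume that $G^0$ is compact.

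\begin{defi}[{\cite[Definition~5.1]{GWY}}]
The \emph{dynamic asymptotic dimension} $\dad(G)$ is the least $d$ with the following property. For each open precompact $V\subseteq G$, there are open sets $U_0,\dots,U_d\subseteq G^0$ covering $s(V)\cup r(V)$ such that each $V\cap G|_{U_i}$ generates a precompact subgroupoid.
\end{defi}

The following is a form of \cite[Proposition~7.1]{GWY}. We give $\mathbb R^{d+1}$ the Euclidean norm.

\begin{lemma}\label{lem:pou}
Suppose $\dad(G)\le d$. Let $K\subseteq G$ be compact and $\varepsilon>0$. There are open precompact subgroupoids $H_0,\dots,H_d$ and a map $h=(h_0,\dots,h_d)$ with $h_i\in C_c(G^0,[0,1])$ such that, for all $g\in K$:
\begin{enumerate}
\item $h(r(g))$ and $h(s(g))$ are unit vectors at distance at most $\varepsilon$;
\item if $r(g),s(g)\in\supp h_i$, then $g\in H_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $s(K)\subseteq K=K^{-1}$. Choose an open precompact $V\supseteq K$ with $s(V)\subseteq V=V^{-1}$, and $w\in C_c(V,[0,1])$ equal to $1$ on $K$. For $e\in C_c(G^0,[0,1])$ put
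\[
Te(x)=\max_{g\in G_x}w(g)\,e(r(g)).
\]
Then $Te\in C_c(G^0,[0,1])$, because $w$ is the maximum of finitely many continuous functions compactly supported in bisections. Moreover $Te(s(g))\ge e(r(g))$ for $g\in K$.

Fix an integer $n\ge\sqrt{d+1}/\varepsilon$. Take $U_0,\dots,U_d$ as in the definition for the set $V^{2n+1}$, with associated precompact subgroupoids $H_i'$. Choose $e_i\in C_c(U_i,[0,1])$ with $\max_ie_i=1$ on $s(K)$, and put $\phi_i=\frac1n\sum_{k=1}^nT^ke_i$. Then $\max_i\phi_i=1$ on $s(K)$. For $g\in K$,
\[
\phi_i(s(g))\ge\frac1n\sum_{k=0}^{n-1}T^ke_i(r(g))\ge\phi_i(r(g))-\frac1n ,
\]
and the same holds for $g^{-1}$. Let $h=\phi/\max(1,\abs\phi)$, where $\phi=(\phi_0,\dots,\phi_d)$. The radial projection onto the unit ball is $1$-Lipschitz, so (1) holds.

The support of $h_i$ lies in the open set $W_i=s(V^n\cap r^{-1}(U_i))$. Hence the open subgroupoid $H_i$ generated by $V\cap G|_{W_i}$ satisfies (2). For each $x\in W_i$ choose an arrow $t_x\in V^n$ from $x$ into $U_i$. The homomorphism $g\mapsto t_{r(g)}\,g\,t_{s(g)}^{-1}$ sends $V\cap G|_{W_i}$ into $V^{2n+1}\cap G|_{U_i}$, and so sends $H_i$ into $H_i'$. Thus $H_i\subseteq V^nH_i'V^n$ is precompact.
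\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:B}]
Let $A=C_r^*(G;\Sigma)$, and assume that $d=\dad(G)$ and $m=\dim(G^0)$ are finite. It suffices to approximate a finite set $\mathcal F$ of sections that have norm at most one and are each supported in a bisection. Apply Lemma~\ref{lem:pou} to the union of their supports and to some $\varepsilon>0$. For $f\in\mathcal F$, part (1) gives
\[
\Bigl(f-\sum_ih_ifh_i\Bigr)(g)=\tfrac12\abs{h(r(g))-h(s(g))}^2f(g).
\]
This section is supported in a bisection, so its norm is at most $\varepsilon^2/2$.

By part (2), $h_ifh_i$ lies in the closure $B_i$ of $C_c(H_i;\Sigma)$ in $A$. Finitely many bisections cover $H_i$, so its orbits are uniformly bounded and its isotropy groups are finite. Theorem~\ref{thm:orbits} gives $\dim_\nuc(B_i)\le m$.

Take an $(m+1)$-coloured approximation $(E_i,\psi_i,\varphi_i)$ of $B_i$ with error less than $\varepsilon$ on $h_i\mathcal Fh_i$. Extend $\psi_i$ to a c.p.c.\ map on $A$ by Arveson's theorem. The maps $a\mapsto\bigoplus_i\psi_i(h_iah_i)$ and $\sum_i\varphi_i$ then form a $(d+1)(m+1)$-coloured approximation of $A$. Its error on $\mathcal F$ is at most $\varepsilon^2/2+(d+1)\varepsilon$.
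\end{proof}

\end{document}
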